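\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{dfn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\co{\colon\thinspace}
\def\ep{\epsilon}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\N{\mathbb{N}}
\def\C{\mathbb{C}}
\def\G{\mathcal{G}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Symplectic Banach-Mazur distances and the camel theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Usher proved that star-shaped domains in $\C^n$, $n\geq 2$, can converge to an ellipsoid in the coarse symplectic Banach-Mazur distance while moving arbitrarily far from all ellipsoids in the fine distance. We deduce this theorem from the classical symplectic camel theorem, without Floer homology or Reeb dynamics. Our examples are unions of an ellipsoid and a small ball, and the main step is to exchange two balls inside the product of an ellipsoid with itself. We also give a short proof of Usher's second theorem, that the fine distance has quasi-flats of every dimension, by applying ordinary symplectic homology to an explicit family of smooth star-shaped domains.
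\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Ever since Gromov's non-squeezing theorem \cite{Gr}, symplectic embeddings have been a basic means of comparing the shapes of open subsets of $\C^n$. Ostrover and Polterovich suggested turning such comparisons into distances, on the model of the Banach-Mazur distance of convex geometry. Usher \cite{U} defined a coarse and a fine distance of this kind and proved two theorems about them. The purpose of this paper is to give simpler proofs of both.

For $U\subset\C^n$ and $a>0$ we use the symplectic scaling $aU=\{\sqrt{a}\,z\mid z\in U\}$. Let $\mathcal{S}_{2n}$ be the collection of bounded open sets $U\subset\C^n$ that contain the origin and satisfy $\overline{aU}\subset U$ for all $a<1$. It includes every bounded convex open neighborhood of the origin, and it is closed under finite unions.

\begin{dfn}[{\cite[Definition 1.3]{U}}]
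Let $U,V\in\mathcal{S}_{2n}$.
\begin{itemize}
\item[(i)] The \textbf{coarse distance} $d_c(U,V)$ is the infimum of the $a\geq 1$ for which $a^{-1/2}U$ embeds symplectically into $V$ and $a^{-1/2}V$ embeds symplectically into $U$.
\item[(ii)] The \textbf{fine hemidistance} $\delta_f(U,V)$ is the infimum of the $a\geq 1$ for which some symplectic embedding $h\co a^{-1/2}U\to\C^n$ satisfies
\[ a^{-1}V\subset h(a^{-1/2}U)\subset V.\]
\item[(iii)] The \textbf{fine distance} is $d_f(U,V)=\max\{\delta_f(U,V),\delta_f(V,U)\}$.
\end{itemize}
\end{dfn}

(The definition in \cite{U} asks for Liouville embeddings. On contractible domains these are the same as symplectic embeddings.) Let $\mathcal{C}_{2n}\subset\mathcal{S}_{2n}$ consist of the convex sets $V$ with $V=-V$. In particular $\mathcal{C}_{2n}$ contains all the open ellipsoids $\{\sum_j\pi|z_j|^2/a_j<1\}$.

\begin{theorem}\label{main}
Let $n\geq 2$ and let $K\in\mathcal{S}_{2n}$ be convex. There are $U_1,U_2,\ldots\in\mathcal{S}_{2n}$ such that
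\[ \delta_f(U_m,K)\to 1\qquad\mbox{and}\qquad \inf_{V\in\mathcal{C}_{2n}}\delta_f(V,U_m)\to\infty.\]
\end{theorem}

Taking $K$ and $V$ to be ellipsoids gives \cite[Theorem 1.4]{U}. Since $d_c\leq\delta_f\leq d_f$, the sequence $U_m$ converges to $K$ in the coarse distance and diverges in the fine one. The proof occupies Sections \ref{camelsect} and \ref{snowsect}. The only result of symplectic rigidity that it uses is the camel theorem of Eliashberg--Gromov \cite{EG} and Viterbo \cite{V92}.

\begin{theorem}\label{flats}
Let $n\geq 2$ and $D\in\N$. There is a map $\G\co[0,\infty)^D\to\mathcal{S}_{2n}$, whose values are domains with smooth boundary, such that for all $\vec{x},\vec{y}\in[0,\infty)^D$,
\[ \|\vec{x}-\vec{y}\|_{\infty}\leq\log d_f(\G(\vec{x}),\G(\vec{y}))\leq 2\|\vec{x}-\vec{y}\|_{\infty}.\]
\end{theorem}

The restriction of $\G$ to $\{x_1\geq\cdots\geq x_D\}$ gives \cite[Theorem 1.5]{U}, with the same constants. The proof, in Sections \ref{shsect} and \ref{dentsect}, is independent of that of Theorem \ref{main}. It does use Floer theory, through the standard properties of non-equivariant symplectic homology. No result of \cite{U} is used in either proof.

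\subsection{Earlier work}

Usher's proofs rest on filtered positive $S^1$-equivariant symplectic homology, following his work with Gutt \cite{GU}. He extends this theory to open domains by exhaustions and inverse limits, and he builds his examples by a ``tube'' construction for which he derives period and index formulas. (That construction is developed further in \cite{FZ}.) For the first theorem he needs in addition an embedding of a large ellipsoid into a truncated one, and Dirichlet's theorem on simultaneous approximation to control the Reeb orbits. For the second he needs a Moser argument to make the examples star-shaped, and the triangle inequality for $\delta_f$ to see that this does not change their distances. All of these steps are absent here.

We know of no other proof of Usher's first theorem. In dimension four, domains far from all convex domains were found by Dardennes--Gutt--Ramos--Zhang \cite{DGRZ}, and quasi-flats of every dimension by Cristofaro-Gardiner--Hind \cite{CGH}; see also Hind--Zhang \cite{HZ}. Those results hold even for the coarse distance, and so they do not separate $d_c$ from $d_f$.

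Our proof of Theorem \ref{main} is modeled on a familiar four-dimensional argument. The camel theorem shows that a space of embedded balls is disconnected, whereas McDuff \cite{M} showed that the space of embedded balls in a four-ball is connected; compare \cite{EG,MT}. We replace McDuff's theorem by an elementary observation that is valid in all dimensions (Lemma \ref{swap}). It is a version of the rotation trick behind Whitehead's lemma in $K$-theory.

Our proof of Theorem \ref{flats} keeps Usher's strategy. Making $D$ deep depressions in a domain, each carrying a short Reeb orbit of negative index, is his ``sinkhole'' idea. Turning an upper bound on $\delta_f$ into a factorization of maps on filtered homology is the method of \cite{GU,U}, and of \cite{SZ,PRSZ} in the non-equivariant setting. The simplification lies in the choice of examples.

\subsection{Sketch of the proofs}

For Theorem \ref{main}, attach a small ball to $K$ so that the two barely overlap, and put the origin in the overlap. The resulting ``snowman'' $U$ is star-shaped, and a translate of it is close to $K$. It meets a hyperplane through the origin only in a tiny neck. Suppose that the image of a symplectic embedding of some $V\in\mathcal{C}_{2n}$ into $U$ contains a ball on each side of the neck. Using the linear structure of $V$, we exchange these two balls in $V\times V$, and hence in $U\times U$. This moves a ball through the product of the neck with $U$, which the camel theorem forbids.

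For Theorem \ref{flats}, we write $\G(\vec{x})=\{H_{\vec{x}}<1\}$ for a homogeneous function $H_{\vec{x}}$ that is affine in $e^{x_1},\ldots,e^{x_D}$. This makes the upper bound immediate. The boundary is a round sphere with $D$ dents. The slopes of the $j$th dent stay between two consecutive integers, so that only one short orbit winds exactly once around its axis. That orbit has period proportional to $e^{-x_j}$, and the short orbits that wind more often have much lower index. Symplectic homology therefore detects each $x_j$ in a degree of its own.

\subsection{Organization of the paper}

Section \ref{camelsect} derives a lower bound for $\delta_f$ from the camel theorem, and Section \ref{snowsect} applies it to snowmen. Section \ref{shsect} states the facts about symplectic homology that we need, and Section \ref{dentsect} applies them to dented balls. Throughout, $n\geq 2$, and $B_r(p)$ is the open Euclidean ball of radius $r$ about $p$, with $B_r=B_r(0)$.

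\section{$\delta_f$ and the camel theorem}\label{camelsect}

We quote the camel theorem in its usual form, with a round hole. It is due to Eliashberg and Gromov \cite[3.4.B]{EG}, with a proof by generating functions in \cite[Section 5]{V92}. The formulation below is the one in \cite[Section 1]{A}, where a complete proof can also be found.

\begin{theorem}[Camel theorem]\label{camel}
Let $N\geq 2$, let $\Pi\subset\C^N$ be a real coordinate hyperplane, and let $\{\phi_t\}_{t\in[0,1]}$ be a smooth path of symplectomorphisms of $\C^N$. Suppose that $\phi_0(B_s)$ and $\phi_1(B_s)$ lie in different components of $\C^N\setminus\Pi$, and that $\phi_t(B_s)\cap\Pi\subset B_{\sigma}$ for all $t$. Then $s\leq\sigma$.
\end{theorem}

The next lemma supplies the isotopy to which we will apply it.

\begin{lemma}\label{swap}
Let $V\in\mathcal{C}_{2n}$, and let $h\co V\to\C^n$ be a symplectic embedding whose image contains $B_{2s}(p_-)$ and $B_{2s}(p_+)$. There is a smooth path $\{\phi_t\}_{t\in[0,1]}$ of symplectomorphisms of $\C^n\times\C^n$ such that the ball $B_s\subset\C^n\times\C^n$ satisfies $\phi_t(B_s)\subset h(V)\times h(V)$ for all $t$, and
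\[ \phi_0(B_s)\subset B_s(p_-)\times\C^n,\qquad \phi_1(B_s)\subset B_s(p_+)\times\C^n.\]
\end{lemma}

\begin{proof}
For $t\in[0,1]$ define
\[ A_t(u,v)=\big((1-t)u+tv,\ (1-t)v-tu\big),\qquad \kappa_t=\sqrt{(1-t)^2+t^2}\geq\tfrac{1}{\sqrt{2}}.\]
Since $V$ is convex and $V=-V$, the map $A_t$ sends $V\times V$ into itself. It is $\kappa_t$ times a unitary map, so it multiplies the symplectic form by $\kappa_t^2$. Hence
\[ F_t(z,w)=(h\times h)\circ A_t\Big(h^{-1}(p_-+z/\kappa_t),\ h^{-1}(p_++w/\kappa_t)\Big)\]
defines a smooth path of symplectic embeddings of $B_{\sqrt{2}s}\subset\C^n\times\C^n$ into $h(V)\times h(V)$. The map $F_0$ is translation by $(p_-,p_+)$, and the first component of $F_1(z,w)$ is $p_++w$.

As the ball is simply connected, $F_t$ is generated by a time-dependent Hamiltonian defined on $F_t(B_{\sqrt{2}s})$. Cut this Hamiltonian off outside $F_t(\overline{B_s})$, and let $\phi_t$ be translation by $(p_-,p_+)$ followed by the resulting flow. Then $\phi_t=F_t$ on $B_s$.
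\end{proof}

The hole that arises in our application is thin in some directions and wide in others. To fit it into a small round hole we use a well-known flexibility property; far more general statements are in \cite{Sch,Gu}. An explicit wrapping map suffices here.

\begin{lemma}\label{wrap}
Given $k\geq 1$ and $R,\ep>0$, there are $\rho>0$ and a symplectomorphism $\Psi$ of $\C\times\C^k$ such that, if $|\zeta|\leq\rho$ and $|w_1|,\ldots,|w_k|\leq R$, then every coordinate of $\Psi(\zeta,w)$ has modulus less than $\ep$.
\end{lemma}

\begin{proof}
First let $k=1$ and write $w=x+iy$. Given $M>0$, choose a smooth function $g\co\R\to\R$ with $g(y)=\sqrt{2(y+2R)/M}$ for $|y|\leq R$. Let $\Psi$ be the result of applying in turn the three symplectomorphisms
\begin{align*}
(\zeta,w)&\mapsto\big(\zeta+g(y),\ w+g'(y)\im\zeta\big),\\
(\zeta,w)&\mapsto\big(e^{-iMx}\zeta,\ w+i(2R-\tfrac{M}{2}|\zeta|^2)\big),\\
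(\zeta,w)&\mapsto\big(\zeta,\ x/M+iMy\big).
\end{align*}
For $|w|\leq R$ we get $\Psi(0,w)=(e^{-iMx}g(y),\,x/M)$. Both coordinates have modulus less than $\ep$ if $M$ is large. By compactness the same holds for $\Psi(\zeta,w)$ when $|\zeta|$ is small enough.

For $k>1$, let $\rho'$ and $\Psi'$ be given by induction for the variables $(\zeta,w_1,\ldots,w_{k-1})$. Apply the case $k=1$ to $(\zeta,w_k)$, with $\min\{\ep,\rho'\}$ in place of $\ep$, and then apply $\Psi'$.
\end{proof}

Write $P=\{z\in\C^n\mid\re z_n=0\}$.

\begin{prop}\label{neck}
Given $R,s>0$, there is $\rho_0>0$ with the following property. Let $U\in\mathcal{S}_{2n}$ and $a\geq 1$. Suppose that $U\subset B_R$, that $U\cap P\subset B_{\rho_0}$, and that $a^{-1}U$ contains a ball of radius $2s$ on each side of $P$. Then $\delta_f(V,U)\geq a$ for every $V\in\mathcal{C}_{2n}$.
\end{prop}

\begin{proof}
Take $\rho$ and $\Psi$ from Lemma \ref{wrap} with $k=n$ and $\ep=s/(2n)$, and put $\rho_0=\min\{\rho,\ep\}$. Regard $\Psi$ as a symplectomorphism of $\C^n\times\C^n=\{(z,w)\}$ that acts on $(z_1,w)$ and fixes $z_2,\ldots,z_n$. Because $n\geq 2$, it preserves the hyperplane $\Pi=P\times\C^n$ and each of its sides. Therefore
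\begin{equation}\label{hole}
\Psi(U\times U)\cap\Pi=\Psi\big((U\cap P)\times U\big)\subset B_{\sqrt{2n}\,\ep}=B_{s/\sqrt{2n}}.
\end{equation}

If $\delta_f(V,U)<a$, then some rescaling of $V$, which again belongs to $\mathcal{C}_{2n}$, has a symplectic embedding into $U$ whose image contains $a^{-1}U$. Apply Lemma \ref{swap} to this embedding and the two given balls. We obtain a path $\phi_t$ that carries $B_s$ from one side of $\Pi$ to the other, within $U\times U$. By (\ref{hole}), the path $\Psi\circ\phi_t$ satisfies the hypotheses of Theorem \ref{camel} with $\sigma=s/\sqrt{2n}<s$. This is a contradiction.
\end{proof}

\section{Snowmen}\label{snowsect}

Fix a convex set $K\in\mathcal{S}_{2n}$. Choose $r_0>0$ with $B_{r_0}\subset K$, and let $R=\max\{|z|\mid z\in\overline{K}\}$, so that $K\subset B_R$. Unitary maps preserve $\delta_f$, so we may assume that $R\nu\in\overline{K}$, where $\nu=(0,\ldots,0,1)$. For $0<r\leq r_0$ and $0<\rho<r/2$ put
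\[ q=\sqrt{R^2-\rho^2}\,\nu,\qquad p=\sqrt{r^2-\rho^2}\,\nu,\qquad U_{r,\rho}=(K-q)\cup B_r(p).\]
Note that $q\in K$, since $K$ is open and convex and $q$ lies strictly between $0\in K$ and $R\nu\in\overline{K}$.

\begin{lemma}\label{snow}
The set $U=U_{r,\rho}$ belongs to $\mathcal{S}_{2n}$ and has the following properties:
\begin{itemize}
\item[(i)] $U\subset B_{2R}$ and $U\cap P\subset B_{\rho}$;
\item[(ii)] $U$ contains a ball of radius $r/2$ on each side of $P$;
\item[(iii)] $\delta_f(U,K)\leq(1+2r/r_0)^4$.
\end{itemize}
\end{lemma}

\begin{proof}
The sets $K-q$ and $B_r(p)$ are bounded convex open neighborhoods of the origin, so $U\in\mathcal{S}_{2n}$. They are contained in $B_R(-q)$ and $B_r(p)$ respectively. Each of these balls lies in $B_{2R}$ and meets $P$ in $B_\rho\cap P$, which proves (i). Since $|p|,|q|>r/2$, the balls $B_{r/2}(-q)$ and $B_{r/2}(p)$ prove (ii).

For (iii), let $\kappa=1+2r/r_0$. As $q\in K$ and $K$ is convex,
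\[ K\subset U+q\subset K+B_{2r}\subset\{\kappa z\mid z\in K\}=\kappa^2K.\]
With $a=\kappa^4$, translation by $q/\kappa$ thus maps $a^{-1/2}U$ onto a set that contains $a^{-1/2}K\supset a^{-1}K$ and is contained in $K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Given $m\geq 1$, set $r=r_0/m$ and $s=r/(4\sqrt{m})$. Let $\rho_0$ be given by Proposition \ref{neck} for the radii $2R$ and $s$. Put $U_m=U_{r,\rho}$, where $\rho=\min\{\rho_0,r/3\}$.

Lemma \ref{snow}(iii) gives $\delta_f(U_m,K)\leq(1+2/m)^4$. By Lemma \ref{snow}(ii), $m^{-1}U_m$ contains a ball of radius $r/(2\sqrt{m})=2s$ on each side of $P$. So Lemma \ref{snow}(i) and Proposition \ref{neck} give $\delta_f(V,U_m)\geq m$ for every $V\in\mathcal{C}_{2n}$.
\end{proof}

\section{$\delta_f$ and filtered symplectic homology}\label{shsect}

We now prepare for Theorem \ref{flats}. By a \textbf{smooth domain} we mean a set $X=\{H\leq 1\}\subset\C^n$, where $H$ is smooth and positive away from the origin and $H(tz)=t^2H(z)$ for $t\geq 0$. Its interior belongs to $\mathcal{S}_{2n}$. The Reeb flow on $\partial X$ is the Hamiltonian flow of $H$, with the convention that $\pi|z|^2$ generates $z\mapsto e^{2\pi it}z$. Closed orbits are allowed to be multiply covered, and they are considered up to time translation.

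Two smooth domains are \emph{close} if their defining functions are $C^\infty$-close on the unit sphere. A smooth domain is \emph{nondegenerate} if all of its closed orbits are. Nondegenerate domains are dense.

\subsection{Indices}\label{indexsect}

A nondegenerate closed orbit $\gamma$ has a Conley--Zehnder index $CZ(\gamma)\in\Z$, and every closed orbit has a mean index $\hat{\mu}(\gamma)\in\R$. We use the following standard properties of these indices \cite{SaZ}.

The mean index depends continuously on the linearized flow, and $|CZ(\gamma)-\hat{\mu}(\gamma)|\leq n-1$ for nondegenerate $\gamma$. It can be computed from the linearized flow of $H$ on all of $\C^n$, because this flow preserves the frame formed by the radial and Reeb fields, which spans the symplectic complement of the contact distribution.

Consider a unitary path that rotates $n$ orthogonal complex lines uniformly through $\theta_1,\ldots,\theta_n$ turns. Its mean index is $2\sum_i\theta_i$. If the path is a loop, this value is unchanged by multiplication with a path of unipotent symplectic matrices starting at the identity. If the path is the linearized flow along a closed orbit $\gamma$ in the first line, and $\theta_2,\ldots,\theta_n\notin\Z$, then $\gamma$ is nondegenerate and
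\begin{equation}\label{czformula}
CZ(\gamma)=2\theta_1+\sum_{i=2}^{n}(2\lfloor\theta_i\rfloor+1).
\end{equation}

\subsection{Homology}

A nondegenerate domain $X$ has filtered symplectic homology groups $SH^L_k(X)$, with coefficients in $\Z/2$, for $L>0$ and $k\in\Z$. For $L\leq L'$ there are structure maps $SH^L_k(X)\to SH^{L'}_k(X)$, compatible with composition. We quote three properties. For the first see \cite{CFHW}, and for the other two \cite{V99} and \cite[Section 4]{G}; accounts in terms of persistence modules are in \cite[Chapter 9]{PRSZ} and \cite[Section 3]{SZ}.

\begin{itemize}
\item[(SH1)] For small $L$, $SH^L_*(X)$ is concentrated in degree $n$. If the interval $[L,L')$ contains at most one value that is the period of a closed orbit, there is an exact sequence
\[ Q_{k+1}\to SH^L_k(X)\to SH^{L'}_k(X)\to Q_k\to SH^L_{k-1}(X).\]
Here $Q_*$ has one generator in degree $CZ(\gamma)$ and one in degree $CZ(\gamma)+1$ for each closed orbit $\gamma$ with period in $[L,L')$.
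\item[(SH2)] A symplectic embedding of $X$ into the interior of a nondegenerate domain $Y$ induces maps $SH^L_k(Y)\to SH^L_k(X)$, compatibly with composition.
\item[(SH3)] For $a>1$ there are isomorphisms $SH^L_k(a^{-1}X)\cong SH^{aL}_k(X)$. They identify the map induced by the inclusion $a^{-1}X\subset X$ with the structure map $SH^L_k(X)\to SH^{aL}_k(X)$.
\end{itemize}

\begin{lemma}\label{isolated}
Let $X$ be nondegenerate, let $c>0$, and let $\gamma$ be a closed orbit of period $\tau$ and index $\mu<0$. Suppose that every other closed orbit $\gamma'$ of period at most $c$ has $|CZ(\gamma')-\mu|\geq 3$. Then $SH^L_\mu(X)=0$ for $L<\min\{\tau,c\}$, and $SH^L_\mu(X)\to SH^{L'}_\mu(X)$ is nonzero for $\tau<L<L'<c$.
\end{lemma}

\begin{proof}
There are finitely many periods below $c$, and we apply (SH1) across each in turn. Orbits other than $\gamma$ contribute nothing to $Q_{\mu-1}$, $Q_\mu$ or $Q_{\mu+1}$. So $SH_{\mu-1}^L$ and $SH_\mu^L$ vanish until $L$ crosses $\tau$. At that crossing $SH_\mu^L$ becomes isomorphic to $Q_\mu=\Z/2$. Each later crossing below $c$ is an isomorphism in degree $\mu$.
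\end{proof}

\begin{lemma}\label{factor}
Let $U$ and $V$ be the interiors of smooth domains, and suppose that $\delta_f(V,U)<a$. There is $a_1\in(1,a)$ such that, for all nondegenerate $X$ and $Y$ close enough to $\overline{U}$ and $\overline{V}$, every structure map $SH^L_k(X)\to SH^{aL}_k(X)$ factors through $SH_k^{\sqrt{a_1}L}(Y)$.
\end{lemma}

\begin{proof}
Choose $a_0\in[1,a)$ and a symplectic embedding $h\co a_0^{-1/2}V\to U$ whose image contains $a_0^{-1}U$. The set $h^{-1}(a^{-1}\overline{U})$ is a compact subset of $a_0^{-1/2}V$, so it lies in $a_1^{-1/2}V$ for some $a_1\in(a_0,a)$. Thus, for $X=\overline{U}$ and $Y=\overline{V}$, both of the maps
\[ a^{-1}X\xrightarrow{\ h^{-1}\ }a_1^{-1/2}Y\xrightarrow{\ h\ }X\]
are defined and have image in the interior of their targets. This remains true for nearby $X$ and $Y$. The composition is the inclusion, so the lemma follows from (SH2) and (SH3).
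\end{proof}

\section{Dents}\label{dentsect}

We begin with a single dent. Given an integer $b\geq 1$, round off the corner of the function $\max\{1-(b+\frac23)t,\,0\}$. This yields a smooth convex function $f\co[0,\infty)\to[0,1]$ that equals $1-(b+\frac23)t$ near $0$ and vanishes for $t\geq(b+\frac13)^{-1}$.

Where $f>0$ we have $f'<0$, and the tangent line at $t$ meets the axis at $t-f(t)/f'(t)$. By convexity this intercept is nondecreasing in $t$ and is at most $(b+\frac13)^{-1}$. At $t=0$ it equals $(b+\frac23)^{-1}$.

Given also a complex line $\Lambda\subset\C^n$, write $z=z'+z''$ with $z'\in\Lambda$ and $z''\perp\Lambda$. Put
\[ u=\pi|z'|^2,\qquad v=\pi|z''|^2,\qquad G=u\,f(v/u),\]
with $G=0$ where $u=0$. The function $G$ is smooth away from the origin, satisfies $0\leq G\leq u$, and is supported in the cone $\{v\leq u/b\}$. Near $\Lambda\setminus\{0\}$ it equals $u-(b+\frac23)v$. Its partial derivatives are $G_u=f(t)-tf'(t)$ and $G_v=f'(t)$, where $t=v/u$. So the bounds on the intercept say that
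\begin{equation}\label{slope}
G_u>0\quad\mbox{and}\quad \beta:=-G_v/G_u\in[b+\tfrac13,\,b+\tfrac23]\qquad\mbox{wherever }G>0.
\end{equation}

Now fix distinct complex lines $\Lambda_1,\ldots,\Lambda_D$, which is possible since $n\geq 2$. Let $G_j$ be the function just constructed from $\Lambda_j$ and $b_j=b_0+2j$. Here the integer $b_0\geq 2D$ is taken so large that the supports of the $G_j$ meet only at the origin. Put
\[ c=\frac{1}{3(b_D+2)},\qquad \mu_j=2-(n-1)(2b_j+1).\]
The $\mu_j$ are negative, and each exceeds the next by at least $4$. For $\vec{x}\in[0,\infty)^D$ define
\[ H_{\vec{x}}=\Big(\pi|z|^2-\sum_{j=1}^{D}G_j\Big)+\sum_{j=1}^{D}\frac{e^{x_j}}{c}\,G_j,\qquad \G(\vec{x})=\{H_{\vec{x}}<1\}.\]
Since $H_{\vec{x}}\geq\pi|z|^2$, the set $\G(\vec{x})$ is the interior of a smooth domain.

\begin{lemma}\label{orbits}
Let $\gamma_j$ be the circle $\Lambda_j\cap\partial\G(\vec{x})$, traversed once. It is a nondegenerate closed orbit of period $ce^{-x_j}$ and index $\mu_j$. Every closed orbit on $\partial\G(\vec{x})$ of period at most $c$, other than $\gamma_1,\ldots,\gamma_D$, has mean index less than $4-4(n-1)b_1$.
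\end{lemma}

\begin{proof}
Write $H=H_{\vec{x}}$. On the cone $\{G_j>0\}$ we have $H=u+v+TG_j$, where $T=e^{x_j}/c-1>0$ and $u,v$ refer to $\Lambda_j$. The flow there is
\begin{equation}\label{flow}
z\mapsto e^{2\pi itH_u}z'+e^{2\pi itH_v}z'',
\end{equation}
and it preserves $u$ and $v$. In particular each of these cones is invariant. Outside their union all $dG_j$ vanish, so the orbits there have minimal period $1>c$.

Consider then a closed orbit of period $\tau\leq c$ through a point $z$ with $G_j(z)>0$, and set $k=\tau H_u$ and $\ell=\tau H_v$. Since $z'\neq 0$ and $H_u>0$, the number $k$ is a positive integer. The number $\ell$ is an integer unless $z''=0$. From $k-\tau=\tau T(G_j)_u$ and $\ell-\tau=\tau T(G_j)_v$ we get
\[ \ell=-k\beta+(1+\beta)\tau,\]
with $\beta$ as in (\ref{slope}). The choice of $c$ gives $0<(1+\beta)\tau<\frac13$, and so
\begin{equation}\label{ell}
-k(b_j+1)<\ell<-kb_j.
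\end{equation}

Differentiating (\ref{flow}) shows that the linearized flow is $R_t(I+tS)$ for $0\leq t\leq\tau$. Here $R_t$ is the unitary path that rotates $\Lambda_j$ through $k$ turns and $\Lambda_j^\perp$ through $\ell$ turns, and
\[ S\zeta=2\pi i\big(dH_u(\zeta)\,z'+dH_v(\zeta)\,z''\big).\]
If $z''=0$, then $S=0$, because $H_u$ and $H_v$ are constant near $z$. Otherwise $R_t$ is a loop, and $S^2=0$ because $du$ and $dv$ vanish on $iz'$ and $iz''$. In either case the mean index is $2(k+(n-1)\ell)$.

If $k\geq 2$, then by (\ref{ell}) this is less than $2k(1-(n-1)b_j)\leq 4-4(n-1)b_1$. If $k=1$, then (\ref{ell}) shows that $\ell$ is not an integer, so $z''=0$ and the orbit is $\gamma_j$. Finally, $\gamma_j$ is indeed a closed orbit, with $k=1$ and period $1/(1+T)=ce^{-x_j}\leq c$. For it $\lfloor\ell\rfloor=-b_j-1$ by (\ref{ell}), so it is nondegenerate of index $\mu_j$ by (\ref{czformula}).
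\end{proof}

\begin{cor}\label{bars}
Fix $\vec{x}$, $j$, and numbers $0<L<L'$. The following hold for every nondegenerate $X$ close enough to $\overline{\G(\vec{x})}$.
\begin{itemize}
\item[(i)] If $L<ce^{-x_j}$, then $SH^L_{\mu_j}(X)=0$.
\item[(ii)] If $ce^{-x_j}<L<L'<c$, then $SH^L_{\mu_j}(X)\to SH^{L'}_{\mu_j}(X)$ is nonzero.
\end{itemize}
\end{cor}

\begin{proof}
Each $\gamma_i$ is nondegenerate, so it continues to a unique nearby closed orbit on $\partial X$, of index $\mu_i$ and with period near $ce^{-x_i}$. By the Arzel\`a--Ascoli theorem, any other closed orbit on $\partial X$ of period at most $c$ is close to one of the remaining orbits in Lemma \ref{orbits}. By continuity of the mean index, its Conley--Zehnder index is less than
\[ 4-4(n-1)b_1+(n-1)=\mu_D+2-(n-1)(2b_0-4D+6)\leq\mu_D-4.\]
So Lemma \ref{isolated} applies to the continuation of $\gamma_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{flats}]
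Let $d=\|\vec{x}-\vec{y}\|_\infty$. The first bracket in the definition of $H_{\vec{x}}$ is nonnegative, as is each $G_j$. Hence $e^{-d}H_{\vec{y}}\leq H_{\vec{x}}\leq e^{d}H_{\vec{y}}$, and so
\[ e^{-2d}\G(\vec{x})\subset e^{-d}\G(\vec{y})\subset\G(\vec{x}).\]
The same holds with $\vec{x}$ and $\vec{y}$ exchanged, which proves the upper bound.

For the lower bound we may assume that $d=x_j-y_j>0$ for some $j$. Suppose that $\delta_f(\G(\vec{y}),\G(\vec{x}))<a<e^d$. Choose $L$ with
\[ ce^{-x_j}<L<aL<ce^{-y_j}\leq c.\]
Let $a_1$ be as in Lemma \ref{factor}, and take nondegenerate $X$ and $Y$ sufficiently close to $\overline{\G(\vec{x})}$ and $\overline{\G(\vec{y})}$. The map $SH^L_{\mu_j}(X)\to SH^{aL}_{\mu_j}(X)$ is nonzero by Corollary \ref{bars}(ii). On the other hand it factors through $SH^{\sqrt{a_1}L}_{\mu_j}(Y)$, which vanishes by Corollary \ref{bars}(i) because $\sqrt{a_1}L<aL<ce^{-y_j}$. This contradiction shows that $d_f(\G(\vec{x}),\G(\vec{y}))\geq e^d$.
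\end{proof}

\end{document}
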